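\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\de}{\partial}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Hh}{\mathcal H}
\newcommand{\mm}{\mathbf m}
\newcommand{\nn}{\mathbf n}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\im}{im}

\title[Singular vectors for arbitrary inducing modules]{Verma modules over $E(3,8)$ induced from arbitrary modules: singular vectors, morphisms and irreducible quotients}
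\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Of the five exceptional simple linearly compact Lie superalgebras in Kac's classification \cite{K}, $\g=E(3,8)$ is the one whose principal grading has depth 3. Every module $V$ over its degree-zero part $\g_0=\fsl_3\oplus\fsl_2\oplus\F$ gives an induced module $M(V)$. The singular vectors of $M(V)$ govern both its reducibility and the morphisms into it.

For $V$ finite-dimensional and irreducible these vectors are known. Kac and Rudakov \cite{KR} constructed morphisms of degree at most 4 and announced the list of degenerate modules; see also the computations in \cite{GLS}. Cantarini, Caselli and Kac \cite{S} found further morphisms of degrees 6 and 7 and proved, with the help of a computer, that there are no others.

We remove both assumptions on $V$. Theorem \ref{main} gives all singular vectors of $M(V)$ for \emph{every} $\g_0$-module $V$. They have degree $1,2,3,4,6$ or $7$, and in each degree they are the specializations of one explicit vector. The answer is not determined by the irreducible case: there is a singular vector of degree 6 which does not belong to the family interpolating those of \cite{S}.

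For irreducible $V$ of any dimension, with or without weights, we deduce the classification of degenerate modules and of morphisms (Theorem \ref{irr}), and we construct every irreducible quotient (Theorem \ref{quot}). The degenerate modules come from modules over a Weyl algebra and carry two scalar parameters. Theorem \ref{length} gives their lengths unless both parameters are integers; we do not compute the length in that case.

From \cite{S} we take only the existence of the morphisms listed there. Our argument therefore also proves the classification of \cite{S} without a computer. The Weyl algebra already appears in \cite{KR}, acting on four Fock spaces. The passage to the subalgebra $\s$ below is modelled on the semi-singular vectors of \cite{KR3}, and we use the duality of \cite{CCK}, extended to infinite-dimensional $V$.

The field $\F$ is algebraically closed and has characteristic zero.

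\section{The setting}
We use the realization of $\g=\prod_{j\geq-3}\g_j$ given in \cite[\S2]{S}. Latin indices run over $1,2,3$ and Greek indices over $+,-$. The first components have the following bases:
\begin{align*}
\g_{-3}&:\ d^\alpha=1\otimes z_\alpha,\qquad \g_{-2}:\ \de_i,\qquad \g_{-1}:\ d_i^\alpha=x_i\otimes z_\alpha,\\
\g_0&:\ E_{ij}=x_i\de_j,\ E,\ F,\ H,\\
\g_1&:\ p_{ij}^\alpha=x_ix_j\otimes z_\alpha,\quad \theta_i^\alpha=\iota_{\de_i}(dx_1\wedge dx_2\wedge dx_3)\otimes z_\alpha .
\end{align*}
The component $\g_1$ generates $\g_{>0}$, the grading element is $Y=2\sum E_{ii}$, and $[E_{ij},d_k^\alpha]=\delta_{jk}d_i^\alpha-\frac12\delta_{ij}d_k^\alpha$. Put $C=H^2+2H+4FE$.

Let $S(3)$ be the Lie algebra of divergence-free vector fields. Then $\s=S(3)+\F[[x]]\otimes\langle z_+,z_-\rangle$ is a subalgebra of $\g$, with
\begin{equation}\label{br1}
[\xi,f\otimes z_\alpha]=\xi(f)\otimes z_\alpha,\qquad
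[f\otimes z_\alpha,g\otimes z_\beta]=\ep_{\alpha\beta}\sum\ep_{ijk}(\de_if)(\de_jg)\de_k .
\end{equation}
Here the symbols $\ep$ are skew and $\ep_{+-}=\ep_{123}=1$. We also need
\begin{equation}\label{br2}
[\theta_i^\beta,\de_j]=0,\qquad[\theta_i^\beta,d^\alpha]=\ep_{\alpha\beta}\de_i,\qquad
[\theta_i^\beta,d_j^\alpha]=\ep_{\alpha\beta}E_{ji}+\delta_{ij}\sigma_{\alpha\beta},
\end{equation}
where $\sigma_{++}=E$, $\sigma_{+-}=\sigma_{-+}=-H/2$ and $\sigma_{--}=-F$.

Let $U=U(\g_{<0})$, graded by non-negative integers, and let $R=\F[\de_1,\de_2,\de_3]$. For any $\g_0$-module $V$, with $\g_{>0}$ acting by zero, set
\[M(V)=U(\g)\otimes_{U(\g_{\geq0})}V=U\otimes V.\]
A vector is \emph{singular} if $\g_{>0}$ kills it; no highest weight condition is imposed. The singular vectors in $U_d\otimes V$ form a $\g_0$-module $\Sing_d(V)$. Morphisms $M(V')\to M(V)$ of degree $d$ correspond to $\g_0$-maps $V'\to\Sing_d(V)$.

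The \emph{coefficients} of $w\in U\otimes V$ are its contractions with linear forms on $U$. A \emph{specialization} of $w$ is a vector $(1\otimes\iota)w$, where $\iota$ is a $\g_0$-map. Specializations of singular vectors are singular.

We write $\Gamma(a,b)$ for the finite-dimensional irreducible $\fsl_3$-module of highest weight $(a,b)$. A vector or a module has \emph{type} $(a,b)$ if it lies in a sum of copies of $\Gamma(a,b)$. The types with $a+b\leq1$ are called \emph{minuscule}.

Let $\A_3$ and $\A_2$ be the Weyl algebras in the variables $y_1,y_2,y_3$ and $u_+,u_-$, with derivatives $y_i^*$ and $u_\alpha^*$. Put $\A=\A_3\otimes\A_2$, $\mm=\sum y_iy_i^*$ and $\nn=\sum u_\alpha u_\alpha^*$. Let $\A_r^k$ be the space of operators in $\A_r$ which raise degrees by $k$. The formulas
\begin{gather*}
E_{ij}\mapsto-y_jy_i^*+\delta_{ij}(\mm-\tfrac12\nn+1),\\
E\mapsto-u_-u_+^*,\qquad F\mapsto-u_+u_-^*,\qquad H\mapsto u_-u_-^*-u_+u_+^*
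\end{gather*}
make every $\A$-module a $\g_0$-module, with $Y=4\mm-3\nn+6$ and $C=\nn(\nn+2)$. A module $P$ is \emph{monodromic} if the Euler operators $\mm,\nn$ act semisimply. Its eigenspaces are denoted by $P_{m,n}$, and likewise for $\A_3$ and $\A_2$.

Let $\Oo_r$ be the $\A_r$-module of polynomials. Let $\Delta_r$ be the module generated by a vector which all the variables kill. The four series of \cite{KR,S} are
\begin{align*}
V_A(a,c)&=(\Delta_3\otimes\Delta_2)_{-a-3,-c-2},& V_B(a,c)&=(\Delta_3\otimes\Oo_2)_{-a-3,c},\\
V_C(b,c)&=(\Oo_3\otimes\Delta_2)_{b,-c-2},& V_D(b,c)&=(\Oo_3\otimes\Oo_2)_{b,c},
\end{align*}
and $M_A(a,c),\ldots$ are the induced modules. We regard $\A_3^k=\A_3^k\otimes1\subset\A_3\otimes\Oo_2$ and $\A_2^k=1\otimes\A_2^k\subset\Oo_3\otimes\A_2$ as $\g_0$-modules.

Let $D_k$ be the sum of the products $d_1^\alpha d_2^\beta d_3^\gamma$ with exactly $k$ signs $+$, and let $\eta^+=\sum\de_id_i^+$. Define
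\begin{gather*}
\Phi_1=\sum d_i^\alpha\otimes y_iu_\alpha,\qquad
\Phi_2=\sum d_i^+d_j^-\otimes y_iy_j,\qquad
\Phi_3=\sum_{k=0}^3D_k\otimes u_+^ku_-^{3-k},\\
\Phi_6=\sum_{k=0}^2\eta^+D_k\otimes u_+^ku_-^{2-k}
+\sum_{k=0}^3\big(d^+D_k\otimes u_+^ku_-^{3-k}u_-^*-d^-D_k\otimes u_+^ku_-^{3-k}u_+^*\big).
\end{gather*}

We use two existence statements from \cite{S}. First, applying the coefficients of $\Phi_1,\Phi_2,\Phi_3,\Phi_6$ to polynomials gives morphisms
\begin{align*}
M_D(b,c)&\to M_D(b+1,c+1),& M_C(b,0)&\to M_D(b+2,0),\\
M_B(0,c)&\to M_D(0,c+3),& M_B(0,c)&\to M_D(0,c+2).
\end{align*}
Second, there are nonzero morphisms
\begin{equation}\label{spor}
\begin{aligned}
M_A(0,2)&\to M_D(1,0),& M_A(1,0)&\to M_D(0,2)&&\text{of degree 4},\\
M_A(0,1)&\to M_D(1,0),& M_A(1,0)&\to M_D(0,1)&&\text{of degree 7}.
\end{aligned}
\end{equation}

Polynomials form a faithful module over the Weyl algebra. Hence the $\Phi_d$ are singular, and $g\Phi_d=\Phi_dg$ for $g\in\fsl_3\oplus\fsl_2$. For monodromic modules $P,Q,G$ over $\A,\A_3,\A_2$ they therefore define morphisms
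\begin{align*}
\nabla_1&:M(P_{m-1,n-1})\to M(P_{m,n}),\\
\nabla_2&:M((Q\otimes\Delta_2)_{m-2,-2})\to M((Q\otimes\Oo_2)_{m,0}),\\
\nabla_3&:M((\Delta_3\otimes G)_{-3,n-3})\to M((\Oo_3\otimes G)_{0,n}),\\
\nabla_6&:M((\Delta_3\otimes G)_{-3,n-2})\to M((\Oo_3\otimes G)_{0,n}).
\end{align*}

Two more constructions are needed. Let $G^\dagger$ be $G$ twisted by the automorphism $u_\pm\mapsto\pm u_\mp^*$, $u_\pm^*\mapsto\mp u_\mp$, which fixes $\fsl_2$ and sends $\nn$ to $-\nn-2$. Then $(\Delta_3\otimes G^\dagger)_{-3,-3}\cong(\Oo_3\otimes G)_{0,1}$, so two morphisms $\nabla_1$ can be composed to give
\[\nabla_2':M((\Delta_3\otimes G^\dagger)_{-4,-4})\to M((\Oo_3\otimes G)_{1,2}).\]
For $G=\A_2/\A_2(\nn-2)$ this yields the singular vectors
\[\Psi_{2,i}=\sum_{j,\beta}\big(d_i^+d_j^\beta\otimes y_ju_\beta u_-^*-d_i^-d_j^\beta\otimes y_ju_\beta u_+^*\big).\]
The coefficients of each of them generate $B'=\langle y_1,y_2,y_3\rangle\otimes\A_2^0/(\nn-2)$.

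Next take $G=\F[u_+,u_-^{\pm1}]$ and $h=u_-^{-3}\in(\Delta_3\otimes G)_{-3,-3}$. Then $\fsl_3h=Eh=0$, $Hh=-3h$ and $E_{11}h=h/2$. By \eqref{br1} and \eqref{br2}, $D_3\otimes h$ is singular. So is its image under $\nabla_3$,
\[\Psi_6=\sum_{k=0}^3D_3D_k\otimes(u_+/u_-)^k\in M(\F[u_+/u_-]).\]

In the following statement a tuple of vectors is regarded as one vector with coefficients in a direct sum.

\begin{theorem}\label{main}
Let $V$ be any $\g_0$-module and let $d>0$. Then $\Sing_d(V)=0$ unless $d\in\{1,2,3,4,6,7\}$. For these $d$ the map
\[\Hom_{\g_0}(B_d,V)\to\Sing_d(V),\qquad\iota\mapsto(1\otimes\iota)w_d,\]
is bijective. Here $w_d$, and the module $B_d$ generated by its coefficients, are as follows.
\begin{itemize}
\item $w_1=\Phi_1$ and $B_1=\A_3^1\otimes\A_2^1$.
\item $w_2=(\Phi_2,\Psi_{2,1},\Psi_{2,2},\Psi_{2,3})$ and $B_2=\A_3^2\oplus(B')^{\oplus3}$.
\item $w_3=\Phi_3$ and $B_3=\A_2^3$.
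\item $w_6=(\Phi_6,\Psi_6)$, and there is a non-split exact sequence
\[0\to V_D(0,0)\to B_6\to\A_2^2\to0.\]
\item $w_4$ and $w_7$ consist of the images, under the morphisms \eqref{spor}, of bases of the inducing modules. Thus $B_4=V_D(1,0)^{\oplus3}\oplus V_D(0,2)^{\oplus3}$ and $B_7=V_D(1,0)^{\oplus2}\oplus V_D(0,1)^{\oplus3}$.
\end{itemize}
\end{theorem}

Suppose now that $V$ is irreducible. Its endomorphisms are scalars \cite{Q}, so all submodules of $M(V)$ are graded. Thus $M(V)$ has a unique irreducible quotient $L(V)$. It is reducible, or \emph{degenerate}, exactly when it has a nonzero singular vector of positive degree.

\begin{theorem}\label{irr}
Let $V$ and $V'$ be irreducible $\g_0$-modules of any dimension.
\begin{enumerate}
\item $M(V)$ is degenerate if and only if $V\not\cong V_D(0,0)$ and $V\cong P_{m,n}$ for some irreducible monodromic $\A$-module $P$ and some $m,n\in\F$.
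\item $\dim\Hom_\g(M(V'),M(V))\leq1$. Up to scalars, the nonzero morphisms of positive degree are those in \eqref{spor} and the morphisms $\nabla_1,\nabla_2,\nabla_2',\nabla_3,\nabla_6$ with $P,Q,G$ irreducible and with nonzero source and target.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{quot}
Let $V$ be irreducible and nontrivial, with $M(V)$ degenerate. Then $M(V)$ is the source of a morphism in the list of Theorem \ref{irr}. If such a morphism has the largest possible degree, its image is $L(V)$.
\end{theorem}

For highest weight modules the criterion gives six families. The two with $a+b=-1$ have no finite-dimensional member.

\begin{corollary}\label{hw}
Let $V$ be irreducible, with highest weight $(a,b,c,t)\in\F^4$ with respect to $E_{11}-E_{22}$, $E_{22}-E_{33}$, $H$, $Y$. Then $M(V)$ is degenerate if and only if $(a,b,c,t)\neq(0,0,0,6)$ and $t=4m-3n+6$, where $n\in\{c,-c-2\}$ and
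\begin{equation}\label{three}
a=0,\ m=b;\quad\text{or}\quad b=0,\ m=-a-3;\quad\text{or}\quad a+b=-1,\ m=a-1.
\end{equation}
\end{corollary}

\section{Modules over the Weyl algebra}
We recall Kashiwara's lemma. An $\A_r$-module on which the variables act locally nilpotently is the tensor product of $\Delta_r$ with their common kernel. The Euler operator acts on this kernel by $-r$. The same holds for the derivatives, with $\Oo_r$ and the eigenvalue $0$.

\begin{lemma}\label{pres}
Write $y_1,\ldots,y_r$ for the variables of $\A_r$, and put $e_{ij}=y_iy_j^*$. For $k\geq1$ the left $\gl_r$-module $\A_r^k$ is generated by the forms of degree $k$, with defining relations
\begin{equation}\label{rel}
(e_{ij}+\delta_{ij})\cdot y_lf=(e_{lj}+\delta_{lj})\cdot y_if,\qquad\deg f=k-1.
\end{equation}
For $r=2$ the relations of order at most one in $\gl_2$ form a space of dimension $2k$.
\end{lemma}
\begin{proof}
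The relations hold in $\A_r^k$. Filter the module they define by the order in $U(\gl_r)$. Its $q$-th graded piece is spanned by the elements $e_{i_1j_1}\cdots e_{i_qj_q}\cdot y_{l_1}\cdots y_{l_k}$. By \eqref{rel} these are symmetric in all the indices $i$ and $l$, and hence also in the indices $j$. So this piece maps isomorphically onto the space of symbols of degree $k+q$ in $y$ and degree $q$ in $y^*$. For $r=2$ and $q=1$ the number of relations is $4(k+1)-2(k+2)=2k$.
\end{proof}

Let $E^\circ_{ij}\in\fsl_3$ be the traceless part of $E_{ij}$. By \eqref{br1}, all the $p_{ij}^\beta$ kill $\sum_kd_k^\alpha\otimes f_k$ if and only if
\begin{equation}\label{S}
\sum_{k,l}(\ep_{jkl}E^\circ_{il}+\ep_{ikl}E^\circ_{jl})f_k=0\qquad\text{for all }i,j.
\end{equation}

\begin{lemma}\label{sl3}
The $\fsl_3$-module $B$ with generators $f_k$ and relations \eqref{S} is isomorphic to $\A_3^1$, through $f_k\mapsto y_k$. In it,
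\begin{equation}\label{eul}
\sum_iE^\circ_{ik}f_i=-(\tfrac23\mm+2)f_k.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{S}, the expression $\sum\ep_{jkl}E^\circ_{il}f_k$ is skew in $i,j$. Write it as $\sum_k\ep_{jki}f_k'$. Contracting gives $f_k'=-\frac12\sum_iE^\circ_{ik}f_i$.

On $\F^3\otimes B$ the operator $f\mapsto f'$ is a linear combination of the identity and the Casimir operators of $B$ and of $\F^3\otimes B$. All three preserve the solutions of \eqref{S}. Hence $B$ has an endomorphism $\omega$ with $\omega f_k=f_k'$.

The operators $e_{li}=\delta_{il}(\omega-1)-E^\circ_{il}$ define an action of $\gl_3$ on $B$ which satisfies \eqref{rel}. Lemma \ref{pres} gives a surjection $\A_3^1\to B$. Since the $y_k$ satisfy \eqref{S} and \eqref{eul}, the map $f_k\mapsto y_k$ is $\gl_3$-linear and is its inverse.
\end{proof}

\begin{lemma}\label{weights}
The irreducible $\fsl_3$-module of highest weight $(a,b)\in\F^2$ extends to $\A_3^0$ with $\mm=m$ exactly in the cases \eqref{three}. The irreducible $\fsl_2$-module of highest weight $c$ extends to $\A_2^0$ with $\nn=n$ exactly for $n\in\{c,-c-2\}$.
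\end{lemma}
\begin{proof}
Let $\nu_i$ be the eigenvalue of $y_iy_i^*$ on the highest weight vector. Applying $E_{ji}E_{ij}$ gives $\nu_i(\nu_j+1)=0$ for $i<j$. So $\nu$ is $(0,0,b)$, $(-a-1,-1,-1)$ or $(0,a,-1)$. These cases are realized by the formal vectors $y_3^b$, $y_1^{-a-1}\delta(y_2)\delta(y_3)$ and $y_2^a\delta(y_3)$, where $y\delta(y)=0$. For $\fsl_2$ use $u_-^c$ and $u_+^{-c-1}\delta(u_-)$ in the same way.
\end{proof}

\begin{lemma}\label{socle}
Let $\B=\A_r$ and $k\geq1$, or let $\B=\A$, with its bigrading, and $k=(1,1)$. The irreducible $\B^0$-modules $V$ are the nonzero eigenspaces $P_\mu$ of the irreducible monodromic $\B$-modules, and $V$ determines $P$.

Let $\B^0$ act on $\Hom_{\B^0}(\B^k,V)$ through right multiplication. This module is zero if $P_{\mu-k}=0$. Otherwise it has $P_{\mu-k}$ as its smallest nonzero submodule.
\end{lemma}
\begin{proof}
If $N$ is a $\B^0$-submodule of an eigenspace of a monodromic module, then $\B N$ meets that eigenspace in $N$. So the nonzero eigenspaces of an irreducible module are irreducible.

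Given $V$, set $\widehat P=\bigoplus_l\Hom_{\B^0}(\B^l,V)$, with $(a\phi)(b)=\phi(ba)$. The summand with index $l$ is $\widehat P_{\mu-l}$. Every nonzero submodule of $\widehat P$ meets $\widehat P_\mu=V$, so it contains $P=\B V$. Every irreducible monodromic module with eigenspace $V$ embeds in $\widehat P$. This proves all the claims except the vanishing.

Suppose that $P_{\mu-k}=0$. If $\B=\A_r$, then $P=\Oo_r$ and $0\leq\mu<k$, by Kashiwara's lemma. The eigenspaces of $\widehat P$ are then finite-dimensional, so $\widehat P_{-1}=0$ by Lemma \ref{weights}. Thus the forms of degree $k$ kill every $\phi\in\widehat P_{\mu-k}$. This means that $\phi$ vanishes on the generators of $\B^k$.

If $\B=\A$, then $y_i^*u_\alpha^*V=0$. Hence either $P=\Oo_3\otimes G$ and $m=0$, or $P=Q\otimes\Oo_2$ and $n=0$. All the $e_{ij}$ of one of the two factors kill $V$, and \eqref{rel} forces $\phi=0$.
\end{proof}

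\section{A bound on the degree of singular vectors}
The space $\g_{-3}$ is central in $\s$. Put $\bar U=U/\g_{-3}U$. Then $\bar M(V)=M(V)/\g_{-3}M(V)=\bar U\otimes V$ is an $\s$-module which depends only on the action of $\fsl_3$ on $V$. We write $\bar w$ for the image of $w$ in it.

\begin{lemma}\label{inj}
If $\theta_2^\pm w=0$ and $\bar w=0$, then $w=0$.
\end{lemma}
\begin{proof}
We have $0=\theta_2^+\theta_2^-d^+d^-w=-\de_2^2w$, and $M(V)$ is free over $R$.
\end{proof}

Let $T(X)=R\otimes X$ be the $S(3)$-module induced from an $\fsl_3$-module $X$. The next lemma is a form of Rudakov's irreducibility theorem \cite{R}. The operators used in its proof appear in \cite[Lemma 3.1]{HL}.

\begin{lemma}\label{tensor}
If $X$ has no nonzero submodule of minuscule type, then every nonzero submodule $N$ of $T(X)$ meets $1\otimes X$. In particular $T(\Gamma(a,b))$ is irreducible for $a+b\geq2$.
\end{lemma}
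\begin{proof}
Let $x_i$ act on $R$ as minus the derivative with respect to $\de_i$. Then $\sum f_j\de_j$ acts as $\sum f_j\de_j\otimes1+\sum\de_i(f_j)\otimes E_{ij}$. For $\xi_k=x_1^k\de_2$ we get
\[\xi_1^2-\xi_2\xi_0=1\otimes E_{12}^2,\qquad\xi_2\xi_1-\xi_3\xi_0=2x_1\otimes E_{12}^2.\]
For $\zeta_2=x_1x_2\de_1-\frac12x_2^2\de_2$ and $\zeta_3=x_1x_3\de_1-x_2x_3\de_2$ we get
\[[\zeta_k,1\otimes E_{12}^2]-[x_k\de_1,x_1\otimes E_{12}^2]=3x_k\otimes E_{12}^2.\]
So all the operators $x_k\otimes E_{ij}^2$ with $i\neq j$ preserve $N$.

Consider the nonzero vectors of $N$ of least degree in the $\de_i$. If this degree is positive, the above operators kill them. Their leading coefficients then span a submodule of $X$ killed by all $E_{ij}^2$ with $i\neq j$. Such a module is locally finite and has only minuscule types, which is a contradiction.
\end{proof}

Let $K_j(X)$ be the space of vectors in $\bigwedge^j\langle d_1^-,d_2^-,d_3^-\rangle\otimes X\subset\bar U\otimes X$ which are killed by all the $p_{kl}^+$.

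\begin{lemma}\label{kac}
\begin{enumerate}
\item If $K_1(\Gamma(a,b))\neq0$, then either $b=0$ and it has type $(a+1,0)$, or $a=0$ and it has type $(0,b-1)$.
\item The vectors of $K_2(X)$ have type $(1,0)$, and their coefficients have type $(0,1)$.
\item The coefficients of the vectors of $K_3(X)$ are invariant.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma \ref{sl3}, $K_1(X)=\Hom_{\fsl_3}(\A_3^1,X)$. On an irreducible component of $K_1(\Gamma(a,b))$ the Casimir operators are scalars, so left multiplication by $\mm$ acts as a scalar $m$. Thus $\Gamma(a,b)$ and this component are $\A_3^0$-modules with $\mm=m$ and $\mm=m-1$. Apply Lemma \ref{weights}.

(2) Let $w=d_2^-d_3^-\otimes f_1+d_3^-d_1^-\otimes f_2+d_1^-d_2^-\otimes f_3$. Then
\[\tfrac12p_{11}^+w=d_1^-\otimes(f_1-E_{12}f_2-E_{13}f_3)+d_2^-\otimes E_{12}f_1+d_3^-\otimes E_{13}f_1.\]
For $w\in K_2(X)$ this vanishes in every unimodular system of linear coordinates, the $f_i$ transforming like the $x_i$. Polarizing $E_{12}f_1=0$ gives
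\[E_{12}f_2=(E_{11}-E_{22})f_1,\qquad E_{12}f_3=-E_{32}f_1.\]
So the $f_i$ are killed by the square of every conjugate of $E_{12}$. The vectors with this property form a submodule with only minuscule types.

The coefficient of $d_1^-$ now gives $(2E_{11}-E_{22}-E_{33})f_1=f_1$. Among the minuscule modules, the eigenvalue $1$ occurs only on $\langle y_2,y_3\rangle\subset\Gamma(0,1)$. Hence $f_i=\sum_jy_j\otimes f_{ij}$, with $f_{11}=0$ in every coordinate system. So $f_{ij}$ is skew, and $w$ has type $(1,0)$.

(3) The equation $p_{11}^+(D_0\otimes f)=0$ gives $E_{12}f=E_{13}f=0$. Now permute the indices.
\end{proof}

We call the types $(0,0)$, $(1,0)$, $(0,1)$ and $(0,2)$ \emph{exceptional}.

\begin{proposition}\label{two}
The coefficients of a singular vector of degree $d\geq3$ are sums of vectors of exceptional type.
\end{proposition}
\begin{proof}
After dividing $V$ by the sum of its $\fsl_3$-submodules of exceptional type, we may assume that it has none. We must show that $\Sing_d(V)=0$. If not, then by Lemma \ref{inj} its image generates a nonzero graded $\s$-submodule $N\subset\bar M(V)$ lying in degrees $\geq d$.

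The abelian subalgebra $\F[[x]]\otimes z_+$ raises the eigenvalues of $H\otimes1$ on $\bar U\otimes V$, and these are at most 3. So it kills a nonzero vector of $N$. The vectors killed by all $d_i^+$ form the space $D_3R\bigwedge\langle d_i^-\rangle\otimes V$. On this space the $p_{kl}^+$ commute with $R$, because $[p_{kl}^+,\de_i]\in\langle d_j^+\rangle$. Hence $N$ meets $D_3R\otimes K$, where $K=\bigoplus_jK_j(V)$.

By Lemma \ref{kac}, $K=V\oplus K_1(V)$. A vector of $K_1(V)$ generating a finite-dimensional $\fsl_3$-module has coefficients with the same property. So the lemma also shows that $K$ has no submodule of minuscule type. The positive part of $S(3)$ kills $D_3K$, so $D_3R\otimes K\cong T(K)$. By Lemma \ref{tensor}, $N$ contains $D_3k$ for some nonzero $k\in K_j(V)$ with $j\leq1$.

The $p_{kl}^-$ kill $K$. Apply them repeatedly to $D_3k$ until we reach a nonzero vector of $\bigwedge^i\langle d_1^+,d_2^+,d_3^+\rangle\otimes K_j(V)$ which they all kill. Lemma \ref{kac}, with the two signs interchanged and $X=K_j(V)$, gives $i\leq1$. So $d\leq i+j\leq2$, a contradiction.
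\end{proof}

Put $V^\vee=V^*\otimes V_D(0,0)$, where $V^*$ is the full dual. For finite-dimensional modules the following is the duality of \cite{CCK}.

\begin{lemma}\label{dual}
There is an injective linear map $\varphi\mapsto\varphi^\vee$ from morphisms $M(V')\to M(V)$ of degree $d$ to morphisms $M(V^\vee)\to M(V'^\vee)$ of degree $d$. If the coefficients of $\varphi(V')$ generate $V$, then $\varphi^\vee$ is injective on $V^\vee$.
\end{lemma}
\begin{proof}
Write $M(V)=R\otimes\Lambda\otimes V$, compatibly with $\g_0$, where $\Lambda=\bigwedge(\g_{-1}\oplus\g_{-3})$. Let $\mathcal D$ be the algebra of operators on $R$ generated by the $\de_i$ and the $x_i$. Homogeneous elements of $\g$ act by elements of $\mathcal D\otimes\End(\Lambda\otimes V)$, since the operators $\operatorname{ad}\de_i$ act nilpotently on them.

Take negative supertransposes, using the anti-automorphism $x_i\mapsto x_i$, $\de_i\mapsto-\de_i$ of $\mathcal D$. This makes $R\otimes\Lambda^*\otimes V^*$ a graded $\g$-module. Morphisms are $R$-linear and can be transposed in the same way.

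The top component of this module is $(\Lambda^8)^*\otimes V^*$. It is isomorphic to $V^\vee$, because $(\Lambda^8)^*$ contributes $12$ to $Y$ and the transposition on $R$ contributes $-6$. We obtain a map $M(V^\vee)\to R\otimes\Lambda^*\otimes V^*$. Filter by giving $d_i^\alpha$, $d^\alpha$, $\de_i$ the weights $2,1,0$. On the associated graded space the odd generators act by contractions on $\Lambda^*$, which is a free $\Lambda$-module of rank one. So the map is bijective.

Finally, the kernel of $\varphi^\vee$ on $V^\vee$ is the annihilator of a subspace $V_1\subset V$, which must be a submodule. The morphism $M(V')\to M(V/V_1)$ then has zero transpose. So $V_1$ contains the coefficients of $\varphi(V')$.
\end{proof}

If $w$ is singular and is an $\fsl_3$-highest weight vector of type $(a,b)$, then \eqref{br1} and \eqref{br2} give
\begin{gather}
\theta_1^\beta d_1^\alpha w=(\ep_{\alpha\beta}E_{11}+\sigma_{\alpha\beta})w,\qquad
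p_{23}^-p_{23}^+d_1^-d_1^+w=-b^2w,\label{f1}\\
\theta_1^+d_1^-d_1^+w=-d_1^+(E_{11}+\tfrac12H+1)w-d_1^-Ew,\label{f2}\\
\theta_1^-\theta_1^+d_1^-d_1^+w=\big(\tfrac14C-E_{11}(E_{11}+1)\big)w.\label{f3}
\end{gather}
In particular, if $w\neq0$, $b=0$ and $d_1^\pm w=0$, then $w$ generates the $\g_0$-module $V_A(a,0)$.

Write $(a,b;c)$ for the irreducible $\fsl_3\oplus\fsl_2$-module with that highest weight. We have
\begin{equation}\label{wedge}
\begin{aligned}
\textstyle\bigwedge^3\g_{-1}&=(0,0;3)\oplus(1,1;1),&\textstyle\bigwedge^5\g_{-1}&=(0,1;1),\\
\textstyle\bigwedge^4\g_{-1}&=(1,0;2)\oplus(0,2;0),&\textstyle\bigwedge^6\g_{-1}&=(0,0;0).
\end{aligned}
\end{equation}

\begin{proposition}\label{kinds}
For $d\geq3$ the space $\Sing_d(V)$ is spanned by:
\begin{enumerate}
\item $\fsl_3$-invariant vectors which have $\fsl_3$-invariant coefficients and are killed by $d_1^-d_1^+$;
\item copies of $V_A(1,0)$ which have $\fsl_3$-invariant coefficients and whose highest weight vector is killed by $d_1^\pm$;
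\item $\fsl_3$-invariant vectors with coefficients in a sum of copies of $V_D(1,0)$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Proposition \ref{two} we may assume that $V$ is a sum of copies of one exceptional $\fsl_3$-module $\Gamma$. Let $V'\subset\Sing_d(V)$ be a nonzero submodule of type $(a',b')$. We may assume that its coefficients generate $V$. Let $w\in V'$ be an $\fsl_3$-highest weight vector.

Let $v_0=w$, $v_1=d_1^\alpha w$ and $v_2=d_1^-d_1^+w$. We claim:
\begin{equation}\label{claim}
\text{if $v_j\neq0$ and $a'+j\geq2$, then }\textstyle\Gamma(a'+j,b')\subset\bigwedge^{d+j}\g_{-1}\otimes\Gamma.
\end{equation}
Indeed $\theta_2^\pm v_j=0$, so $\bar v_j\neq0$. The positive part of $S(3)$ kills $\bar v_0$ and $\bar v_1$. It kills $\bar v_2$ modulo the $S(3)$-submodule $R\bar V'$, which has no vector of type $(a'+2,b')$ in degree $d+2$. So the irreducible module $T(\Gamma(a'+j,b'))$, generated in degree $d+j$, is a subquotient of $\bar M(V)$.

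The filtration of $\bar M(V)$ by the number of odd factors is $S(3)$-stable, with quotients $T(\bigwedge^k\g_{-1}\otimes V)$. These are direct sums of modules $T(\Gamma'')$ with $\Gamma''$ irreducible. If $\Gamma''$ is minuscule, every type in $T(\Gamma'')$ has first label at most 1, since $R=\bigoplus_l\Gamma(0,l)$. Otherwise $T(\Gamma'')$ is irreducible. This proves \eqref{claim}.

By \eqref{wedge}, the types with first label at least 2 in $\bigwedge^k\g_{-1}\otimes\Gamma$, for $k\geq3$, are the following:
\[
\begin{array}{c|c|c}
k&\Gamma&\text{type}\\\hline
3&(1,0),\ (0,2)&(2,1)\\
3&(0,1)&(2,0)\\
4&(1,0),\ (0,2)&(2,0)
\end{array}
\]
Hence $v_2=0$. By \eqref{f1} and \eqref{f3}, $b'=0$ and $Cw=4E_{11}(E_{11}+1)w$.

Apply these conclusions and Proposition \ref{two} to the dual morphism. We find that $a'\leq2$, that $\Gamma=\Gamma(0,b)$ with $b\leq2$, and that on $V$
\begin{equation}\label{cas}
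C=\lambda(\lambda+2),\qquad\text{where }\lambda=(6-Y+4b)/3.
\end{equation}

Suppose that $a'=2$. By \eqref{claim}, $(b,d)$ is $(1,3)$ or $(2,4)$, and $d_1^\pm w=0$. So $V'$ is a sum of copies of $V_A(2,0)$. Then $Y=d-8$ on $V$, and $V$ is a sum of finite-dimensional $\fsl_2$-modules of highest weight at most $d$. But $\lambda$ is $5$ or $6$, which contradicts \eqref{cas}. Thus $a'\leq1$ and, by duality, $b\leq1$.

If $a'=1$, then \eqref{claim} gives $d_1^\pm w=0$, so $V'$ is a sum of copies of $V_A(1,0)$. Dually, if $b=1$, then $V$ is a sum of copies of $V_D(1,0)$. If both held, we would have $d=14$, and $\bar U_{14}$ would contain type $(2,0)$ or $(0,1)$. But $\bar U_{14}=\bigoplus_{l\geq4}\Gamma(0,l)\otimes\bigwedge^{14-2l}\g_{-1}$, and the two labels of every type in it add up to at least 3.
\end{proof}

Let $J_d\subset\bar U_d$ be the space of $\fsl_3$-invariants killed by left multiplication by $d_1^-d_1^+$. Let $J_d'\subset\bar U_d$ be the space of highest weight vectors of type $(1,0)$ killed by $d_1^\pm$.

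\begin{lemma}\label{J}
Let $S^c$ be the irreducible $\fsl_2$-module of dimension $c+1$. There are embeddings
\[J_3\subset S^3,\qquad J_6\subset S^2\oplus S^0,\qquad J_4'\subset S^2,\qquad J_7'\subset S^1,\]
and all other $J_d$ and $J_d'$ vanish. The elements of $J_6$ lying in $\g_{-2}\bar U$ form a space of dimension at most 3.
\end{lemma}
\begin{proof}
For a linear form $x$ put $d_x^\alpha=x\otimes z_\alpha$. Pass to leading terms with respect to the number of odd factors. These lie in $R\otimes\bigwedge\g_{-1}$.

For $J_d$ the leading terms are killed by every $d_x^-d_x^+$, by invariance. For $J_d'$ we get an equivariant linear family $s(x)$ with $d_x^\pm s(x)=0$. Polarization gives $d_x^-d_x^+s(x')=-d_x^-d_{x'}^+s(x)=0$, so the same holds.

An element of $\bigwedge\g_{-1}$ killed by every $d_x^-d_x^+$ involves each of the indices $1,2,3$ in each of its monomials. This excludes the degrees below 3, and the summands $(1,1;1)$ and $(0,2;0)$ in \eqref{wedge}. It remains to find the types $(0,0)$ and $(1,0)$ in the tensor product of the other four summands with $\bigoplus_l\Gamma(0,l)$. The result is as stated, and the summand $S^0$ comes from $\bigwedge^6\g_{-1}$.
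\end{proof}

\begin{corollary}\label{bound}
In Proposition \ref{kinds}, case (1) occurs only for $d=3,6$, and cases (2) and (3) occur only for $d=4,7$.
\end{corollary}
\begin{proof}
In cases (1) and (2), a highest weight vector has nonzero image in $J_d\otimes V$ or $J_d'\otimes V$. Case (3) is dual to case (2).
\end{proof}

\section{Degree 1}\label{deg1}
The vector $\sum d_i^\alpha\otimes v_{i\alpha}$ is singular if and only if $(v_{i\alpha})_i$ satisfies \eqref{S} for each $\alpha$ and
\begin{equation}\label{th1}
\sum_\alpha\Big(\ep_{\alpha\beta}\sum_jE_{ji}v_{j\alpha}+\sigma_{\alpha\beta}v_{i\alpha}\Big)=0\qquad\text{for all }i,\beta.
\end{equation}
So Theorem \ref{main} in degree 1 amounts to the following statement.

\begin{proposition}
The $\g_0$-module with generators $v_{i\alpha}$ and these relations is $\A_3^1\otimes\A_2^1$, with $v_{i\alpha}=y_iu_\alpha$.
\end{proposition}
\begin{proof}
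By Lemma \ref{sl3}, the relations \eqref{S} alone define $\A_3^1\otimes U(\fsl_2)[Y]\otimes\langle v_+,v_-\rangle$. Replace the central variable $Y$ by $\nn=(4\mm+6-Y)/3$. The module becomes $\A_3^1\otimes U(\gl_2)\otimes\langle v_+,v_-\rangle$.

By \eqref{eul}, the left side of \eqref{th1} is $y_i\otimes r_\beta$, where
\[r_\beta=\sum_\alpha\big(\sigma_{\alpha\beta}-\ep_{\alpha\beta}(\tfrac12\nn+1)\big)v_\alpha.\]
The $y_i$ generate $\A_3^1$ over $\fsl_3$. Hence these elements generate the submodule $\A_3^1\otimes\sum_\beta U(\gl_2)r_\beta$. Explicitly,
\[r_+=(e_{++}+1)v_--e_{-+}v_+,\qquad r_-=e_{+-}v_--(e_{--}+1)v_+.\]
These are the relations \eqref{rel} of $\A_2^1$.
\end{proof}

\section{Degree 2}
Under $\fsl_2$, the space $U_2$ is the sum of its invariants and of three copies of $S^2$. The invariants are spanned by the $\de_k$ and the $d_i^+d_j^-+d_j^+d_i^-$. The lowest weight vectors of the three copies span $\bigwedge^2\langle d_i^-\rangle$. We speak accordingly of the \emph{singlet} and \emph{triplet} parts of a vector of $U_2\otimes V$.

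Let $V_{01}\subset V$ be the submodule of vectors of type $(0,1)$. The common kernel of the $p_{ij}^\pm$ is stable under $\fsl_2$ and under $1\otimes\fsl_2$, hence under $\fsl_2\otimes1$. By Lemma \ref{kac}(2), the triplet part of a singular vector therefore has type $(1,0)$ and lies in $M(V_{01})$.

\begin{lemma}
The space $\Sigma'$ of singular vectors of degree 2 with zero triplet part consists of the specializations of $\Phi_2$. It is killed by $\fsl_2$.
\end{lemma}
\begin{proof}
Let $w=\sum d_i^+d_j^-\otimes f_{ij}+\sum\de_k\otimes g_k$ with $f_{ij}=f_{ji}$. The equations $\theta_l^\pm w=0$ give
\[Ef_{ij}=Ff_{ij}=0,\qquad\sum_jE_{jl}f_{ij}=-f_{il}.\]
The equation $p_{ab}^+w=0$ gives
\[\sum_{j,l}(\ep_{bjl}E_{al}+\ep_{ajl}E_{bl})f_{ij}+\delta_{ib}g_a+\delta_{ia}g_b=0.\]
Setting $a=i$ and summing, we obtain $4g_b=0$.

So each row of $(f_{ij})$ satisfies \eqref{S}, and satisfies \eqref{eul} with $\mm=(Y-6)/4$. By Lemma \ref{sl3}, the $f_{ij}$ satisfy the relations \eqref{rel} of $\A_3^2$.
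\end{proof}

\begin{lemma}
The space $\Sigma''$ of vectors of type $(1,0)$ in $\Sing_2(V_{01})$ consists of the specializations of $(\Psi_{2,1},\Psi_{2,2},\Psi_{2,3})$. On it $C=8$.
\end{lemma}
\begin{proof}
Write $V_{01}=\langle y_1,y_2,y_3\rangle\otimes W$, and make $W$ a $\gl_2$-module by $\nn=(10-Y)/3$. Type $(1,0)$ occurs five times in $U_2\otimes\Gamma(0,1)$. So a highest weight vector of $\Sigma''$ has the form
\[w=\sum_\alpha d_1^\alpha\psi_\alpha+(\de_2\otimes y_3-\de_3\otimes y_2)\otimes v_0,\qquad
\psi_\alpha=\sum_{j,\beta}d_j^\beta\otimes y_j\otimes v_{\alpha\beta}.\]
The $\psi_\alpha$ are $\fsl_3$-invariant and are killed by all $p_{ij}^\pm$. Thus $p_{22}^+w=0$ gives $v_0=0$. Then $\theta_2^\pm w=0$ shows that the $\psi_\alpha$ are singular.

Consider the $\A_2$-module $G=\bigoplus_k\Hom_{\gl_2}(\A_2^k,W)$, with $(a\phi)(b)=\phi(ba)$. By Section \ref{deg1}, $v_{\alpha\beta}=\phi_\alpha(u_\beta)$ for some $\phi_\alpha$ in the summand $k=1$. Under the correspondence $\psi_\alpha\leftrightarrow\phi_\alpha$, the element $E_{11}$ acts as $1-\nn/2$. So the equations $\theta_1^\pm w=0$ become
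\[u_-u_+^*\phi_+=(u_+u_+^*-1)\phi_-,\qquad u_+u_-^*\phi_-=(u_-u_-^*-1)\phi_+.\]
Put $v=\frac12(u_-\phi_+-u_+\phi_-)$. The two equations say that $\phi_-=-u_+^*v$ and $\phi_+=u_-^*v$, whence $\nn v=2v$. So $v$ is a map $\A_2^0/(\nn-2)\to W$, and it specializes $\Psi_{2,1}$ to $w$.

Finally, $C=8$ on the inducing module of the source of $\nabla_2'$.
\end{proof}

\begin{proposition}
$\Sing_2(V)=\Sigma'\oplus\Sigma''$.
\end{proposition}
\begin{proof}
The sum is direct because $C$ has different eigenvalues on the summands. It contains $\Sing_2(V_{01})$, since a singular vector of type other than $(1,0)$ has no triplet part.

Let $w\in\Sing_2(V)$. Its image in $M(V/V_{01})$ has no triplet part, so that image is $\fsl_2$-invariant. Hence $\fsl_2w$ and $Cw$ lie in $\Sigma'\oplus\Sigma''$, and it suffices to treat $w_0=(C-8)w$. We have $\fsl_2w_0\subset\Sigma'$. Since $\fsl_2=[\fsl_2,\fsl_2]$, the vector $w_0$ is invariant.

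The endomorphism $1\otimes C$ of the $\g$-module $M(V)$ therefore acts by $0$ on the singlet part of $w_0$ and by $8$ on its triplet part. So both parts are singular. The first lies in $\Sigma'$ and the second in $\Sing_2(V_{01})$.
\end{proof}

This proves Theorem \ref{main} in degree 2.

\section{Degrees 4 and 7}
Let $w$ be the highest weight vector in case (2) of Proposition \ref{kinds}. Put $c=2$ if $d=4$, and $c=1$ if $d=7$. Then $\bar w$ is an $\fsl_2$-invariant of $J_d'\otimes V$, and $Y$ acts on its coefficients by $d-4=6-3c$.

This applies in particular to the vector $w'\in M_D(0,c)$ given by \eqref{spor}. So $J_d'\cong S^c$, and $\bar w'$ spans the $\fsl_2$-invariants of $J_d'\otimes V_D(0,c)$. It follows that $\bar w=(1\otimes\iota)\bar w'$ for a $\g_0$-map $\iota:V_D(0,c)\to V$. By Lemma \ref{inj}, $w=(1\otimes\iota)w'$.

In case (3) we may take $V=V_D(1,0)$. Let $V'\subset\Sing_d(V)$ be irreducible. The dual morphism $M_A(1,0)\to M(V'^\vee)$ belongs to case (2). So $V'^\vee=V_D(0,c)$, that is, $V'=V_A(0,c)$, and the morphism is unique up to a scalar. It is therefore the one in \eqref{spor}.

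This proves Theorem \ref{main} in degrees 4 and 7.

\section{Degrees 3 and 6}
By Corollary \ref{bound} we may assume that $\fsl_3$ acts trivially on $V$, and every $w\in\Sing_d(V)$ has $\bar w\in J_d\otimes V$. For $d=6$ define $e(w)\in V$ by
\[\bar w\equiv D_3D_0\otimes e(w)\pmod{\g_{-2}\bar M(V)}.\]
Then $e(\Phi_6)=0$. On the other hand $e(\Psi_6)=1$, and $1$ spans the submodule $V_D(0,0)$ of $\F[u_+/u_-]$.

By \eqref{br2}, $\theta_1^\beta$ acts on $\bar M(V)/\de_1\bar M(V)$. In this quotient
\begin{equation}\label{lead}
\theta_1^\beta(a\otimes v)=\sum_\alpha\frac{\de a}{\de d_1^\alpha}\otimes g_{\alpha\beta}v+a^\beta\otimes v,
\end{equation}
where $\de/\de d_1^\alpha$ is the odd $R$-linear derivation of $\bar U$ dual to $d_1^\alpha$, and $a^\beta\in\bar U$ depends only on $a$. The elements $g_{\alpha\beta}=\ep_{\alpha\beta}Y/6+\sigma_{\alpha\beta}$ form a basis of $\fsl_2\oplus\F Y$.

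\begin{lemma}\label{family}
Let $w\in\Sing_d(V)$, where either $d=3$, or $d=6$ and $e(w)=0$. Then $w$ is a specialization of $\Phi_d$.
\end{lemma}
\begin{proof}
Put $k=3$ if $d=3$, and $k=2$ if $d=6$. Since $\Phi_d$ is singular, $J_3$ contains $D_0,\ldots,D_3$, and $J_6$ contains the independent elements $\eta^+D_0$, $\eta^+D_1$, $\eta^+D_2$. By Lemma \ref{J},
\[\bar w=\sum_{l=0}^3D_l\otimes v_l\qquad\text{or}\qquad\bar w=\sum_{l=0}^2\eta^+D_l\otimes v_l.\]

Expand $\theta_1^\beta w=0$ by \eqref{lead}. For $d=3$ take the coefficients of $d_2^-d_3^-$, $d_2^+d_3^-$ and $d_2^+d_3^+$. For $d=6$ take those of $\de_2d_2^+d_2^-d_3^\pm$. We obtain $2k$ equations
\[g_{+\beta}v_{l+1}+g_{-\beta}v_l=\sum_jc_{\beta lj}v_j\qquad(\beta=\pm,\ 0\leq l<k),\]
with scalars $c_{\beta lj}$ independent of $V$ and $w$.

In particular these equations hold for $\Phi_d$, so they are relations of $\A_2^k$. Their left sides are linearly independent. By Lemma \ref{pres} they span all the relations of order at most one, and so they define $\A_2^k$. Thus $u_+^lu_-^{k-l}\mapsto v_l$ extends to a $\g_0$-map $\iota$. Lemma \ref{inj} gives $w=(1\otimes\iota)\Phi_d$.
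\end{proof}

\begin{lemma}\label{nosix}
$\Sing_6(V_D(0,0))=0$.
\end{lemma}
\begin{proof}
By Lemmas \ref{family} and \ref{socle}, the map $e$ is injective on this space. So a nonzero $w$ in it spans a one-dimensional $\g_0$-module with $Y=0$, which is trivial. We have $d_1^-d_1^+w=0$ by Proposition \ref{kinds}, so \eqref{f2} gives $d_1^+w=0$. Then $\g_{-1}w=0$ and $\de_1w=0$, which is impossible.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Lemma \ref{family} settles degree 3.

In degree 6, let $\widetilde B$ be the $\g_0$-module whose generators are the coefficients of a general vector $\widetilde w$ of degree 6, and whose relations are $\g_1\widetilde w=0$. Then $\Sing_6(V)=\Hom_{\g_0}(\widetilde B,V)$ for all $V$.

Put $e=e(\widetilde w)$. Reducing \eqref{lead} modulo all the $\de_i$ shows that $g_{\alpha\beta}e\in\F e$. So $\F e$ is a submodule. By Lemma \ref{family}, the specialization to $\Phi_6$ identifies $\widetilde B/\F e$ with $\A_2^2$. The specialization to $\Psi_6$ maps $\F e$ isomorphically onto $V_D(0,0)$.

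Hence $\widetilde B\to B_6$ is an isomorphism, and we obtain the exact sequence. It does not split, by Lemma \ref{nosix}.
\end{proof}

\section{Irreducible inducing modules}
\begin{proof}[Proof of Theorem \ref{irr} and Corollary \ref{hw}]
Let $\iota:B_1\to V$ be nonzero, hence surjective. We first show that $\iota(\mm a)=m\,\iota(a)$ for a scalar $m$ which depends only on $V$. If $\fsl_3V=0$, then \eqref{eul} gives $m=-3$.

Otherwise $V$ has no $\fsl_3$-invariants. In $\A_3$ we have $\mm E_{12}=3(E_{12}E^\circ_{33}-E_{13}E_{32})$. So for each $g\in\fsl_3$ there is $g'\in U(\fsl_3)$ with $g\,\iota(\mm a)=g'\iota(a)$. Thus $\mm$ preserves $\ker\iota$ and induces an endomorphism of $V$. This is a scalar $m$, determined by the equations $mg=g'$ on $V$.

The eigenvalue of $Y$ then determines that of $\nn$. So $V$ is a module over $\A^0=\A_3^0\otimes\A_2^0$, and $\Sing_1(V)=\Hom_{\A^0}(B_1,V)$. For $\A_3^2$, $\A_2^3$ and $\A_2^2$ the analogous statements are immediate, because the Euler operator is an affine function of $Y$. Every map $B_6\to V$ factors through $\A_2^2$, by Lemma \ref{nosix}.

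By Lemma \ref{socle}, each of these spaces of singular vectors is zero or has a unique irreducible submodule. That submodule gives $\nabla_1$, $\nabla_2$, $\nabla_3$ or $\nabla_6$. If $\Sigma''\neq0$, then $V=(\Oo_3\otimes G)_{1,2}$ with $G$ irreducible. In that case $\Sigma'=0$, and $\Sigma''$ is irreducible and gives $\nabla_2'$. The spaces $\Sing_4(V)$ and $\Sing_7(V)$ are zero or irreducible. Since $Y$ determines the degree of a morphism, (2) follows, and so does the necessity in (1).

Conversely, let $V=P_{m,n}$. If $P_{m-1,n-1}\neq0$, use $\nabla_1$. Otherwise $V$ is $(Q\otimes\Oo_2)_{m,0}$ or $(\Oo_3\otimes G)_{0,n}$. Then $\nabla_2$ or $\nabla_3$ has a nonzero source, unless $V$ is $V_D(0,0)$, $V_D(1,0)$, $V_D(0,1)$ or $V_D(0,2)$. The last three are covered by \eqref{spor}.

The corollary follows from (1) and Lemma \ref{weights}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quot}]
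Call a morphism in the list \emph{deepest} if no morphism in the list has the same target and larger degree. A nonzero submodule of its image contains a nonzero homogeneous singular vector. By the preceding proof, this vector lies in the top component of the image. So a deepest morphism has irreducible image.

Compare the $\fsl_3$-modules and the eigenvalues of $Y$ and $C$ for the targets in the list. The only morphisms which can fail to be deepest are $\nabla_3$, the two of degree 4, and the two factors of $\nabla_2'$. In each case the source has an outgoing morphism of larger degree:
\begin{itemize}
\item for $\nabla_3$ and for $M_A(0,2)\to M_D(1,0)$, it is $\nabla_6$;
\item for $M_A(1,0)\to M_D(0,2)$, it is a morphism of degree 7;
\item for the first factor of $\nabla_2'$, it is $\nabla_2'$;
\item for the second factor, it is $\nabla_6$ if $G^\dagger\neq\Delta_2$, and a morphism of degree 7 if $G^\dagger=\Delta_2$.
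\end{itemize}
So an outgoing morphism of largest degree is deepest.

It remains to find one outgoing morphism for $V=P_{m,n}$. If $P_{m+1,n+1}\neq0$, use $\nabla_1$. Otherwise $V$ is $(Q\otimes\Delta_2)_{m,-2}$ or $(\Delta_3\otimes G)_{-3,n}$. Then $\nabla_2$ or $\nabla_3$ has a nonzero target, unless $V$ is the trivial module $V_A(0,0)$ or one of $V_A(1,0)$, $V_A(0,1)$, $V_A(0,2)$. The last three are covered by \eqref{spor}.
\end{proof}

\section{Complexes and lengths}
Let $H_y^j(P)$ be the cohomology of the \v Cech complex
\[P\to\bigoplus_iP[y_i^{-1}]\to\bigoplus_{i<j}P[(y_iy_j)^{-1}]\to P[(y_1y_2y_3)^{-1}],\]
with $P$ in degree 0. Define $H_u^j(P)$ in the same way. These are $\A$-modules. We write $\ell$ for the length of a module, finite or infinite.

\begin{theorem}\label{length}
Let $P$ be an irreducible monodromic $\A$-module, and let $V=P_{m,n}\neq0$ with $(m,n)\notin\Z^2$. Then
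\[\ell(M(V))=\begin{cases}
3&\text{if }\fsl_3V=0,\\
2+2\,\ell(H_y^{m+3}(P))&\text{if }m\in\{-2,-1\},\\
2+\ell(H_u^1(P))&\text{if }n=-1,\\
2&\text{otherwise.}
\end{cases}\]
\end{theorem}
\begin{proof}
We have $\nabla_1^2=0$ by \eqref{br1}. For any monodromic $P$, let $\Hh_{m,n}(P)$ be the homology of $\nabla_1$ at $M(P_{m,n})$. For $P$ as in the statement, the nonzero morphisms $\nabla_1$ are deepest and so have irreducible images. It remains to find the length of $\Hh_{m,n}(P)$. We use \v Cech complexes, as for the Tate resolutions of \cite{EFS}.

If some $y_iu_\alpha$ is invertible on $P$, then $\Hh(P)=0$. Indeed, filtering by the number of odd factors turns $\nabla_1$ into a Koszul differential with an invertible entry.

\emph{The case $n\notin\Z$.} All modules in this part have eigenvalues of $\nn$ in $n+\Z$. For them $H_u^j=0$, by Kashiwara's lemma. So $\Hh$ vanishes as soon as some $y_i$ is invertible. Write $H_y^j(P)=\Delta_3\otimes G^j$. The \v Cech complex gives a spectral sequence of $\g$-modules
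\[\Hh_{m-j,n-j}(\Delta_3\otimes G^j)\ \Longrightarrow\ \Hh_{m,n}(P).\]

For $P=\Oo_3\otimes G$ it reads
\begin{equation}\label{shift}
\Hh_{m-3,n-3}(\Delta_3\otimes G)\cong\Hh_{m,n}(\Oo_3\otimes G).
\end{equation}
The left side vanishes for $m>0$ and the right side for $m<0$. So $\Hh(\Delta_3\otimes G)$ is concentrated at $m=-3$, and $N_n(G)=\Hh_{-3,n}(\Delta_3\otimes G)$ is an exact functor of $G$. The spectral sequence then gives
\[\Hh_{m,n}(P)=N_{n-m-3}(G^{m+3})\]
for $m\in\{-3,-2,-1,0\}$, and zero for all other $m$.

For irreducible $P$ we have $G^0\neq0$ only if $P=\Delta_3\otimes G$. If $G^3\neq0$, then $P\neq\sum y_iP$. Since $\mm=\sum y_iy_i^*$, some nonzero $P_{0,n'}$ then satisfies $\sum y_iP_{-1,n'}=0$. Kashiwara's lemma gives $P_{-1,n'}=0$ and $P=\Oo_3\otimes G$. These two cases, with $m=-3$ and $m=0$ respectively, are the cases where $\fsl_3V=0$. In them exactly one of the two morphisms $\nabla_1$ at $M(V)$ is nonzero, and in all other cases both are.

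It now suffices to prove that $\ell(N_n(G))=2$ for irreducible $G$. First let $G$ be any module on which $u_-$ is invertible. Let $U^+\subset U$ be the subalgebra generated by the $\de_i$, $d_i^+$ and $d^\pm$. Modulo $\im\nabla_1$ we can eliminate the $d_i^-$, so $U^+\otimes G_n$ maps onto $N_n(G)$. The morphism $\nabla_3$ kills $\im\nabla_1$. Its term $D_0\otimes u_-^3$ shows that it is injective on $U^+\otimes G_n$. So $N_n(G)=U^+\otimes G_n$.

By Theorem \ref{main}, $\nabla_6\nabla_1=0$. Since $\eta^+D_3=0$, we have $\nabla_6=\nabla_3\tau$, where $\tau:N_{n+1}(G)\to N_n(G)$ is the $\g$-map
\[\tau(a\otimes f)=a\eta^+\otimes u_-^{-1}f+ad^+\otimes u_-^*f-ad^-\otimes u_+^*f.\]
Here $\tau^2=0$, because there are no singular vectors of degree 9.

The map $\tau$ does not decrease the number $j$ of factors $d_i^+$. The part of $\tau$ which preserves $j$ is
\[a\otimes f\mapsto ad^+\otimes(u_-^*+ju_-^{-1})f-ad^-\otimes u_+^*f.\]
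After conjugation by $u_-^j$, this is the Koszul differential of $u_+^*,u_-^*$. It is exact, since the Euler homotopy is invertible for $n\notin\Z$. So $\tau$ is exact.

By symmetry the same holds when $u_+$ is invertible. For general $G$, apply the exact functors $N_n$ to
\[0\to G\to G[u_+^{-1}]\oplus G[u_-^{-1}]\to G[(u_+u_-)^{-1}]\to0.\]
We find that $\tau$ is defined and exact for $G$ as well. If $G$ is irreducible, then $\im\tau\cong\im\nabla_6$ is irreducible. Hence $\ell(N_n(G))=2$.

\emph{The case $m\notin\Z$.} Interchange the roles of $y$ and $u$. In place of \eqref{shift} we get $\Hh_{m-2,n-2}(Q\otimes\Delta_2)\cong\Hh_{m,n}(Q\otimes\Oo_2)$. So $N_m'(Q)=\Hh_{m,-2}(Q\otimes\Delta_2)$ is an exact functor. For irreducible $Q$, this isomorphism identifies $N_m'(Q)$ with the image of a nonzero morphism of degree 2. That morphism is a multiple of $\nabla_2$, so $N_m'(Q)$ is irreducible.

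Write $H_u^j(P)=Q^j\otimes\Delta_2$. Then $\Hh_{m,n}(P)=N'_{m-n-2}(Q^{n+2})$ for $n\in\{-2,-1,0\}$, and it vanishes otherwise. As above, for $n=-2$ or $n=0$ it is nonzero only if $P$ is $Q\otimes\Delta_2$ or $Q\otimes\Oo_2$, respectively. In these two cases it is irreducible and one of the two morphisms $\nabla_1$ vanishes, so the length is 2. For $n=-1$ we obtain the stated formula.
\end{proof}

\begin{corollary}
Let $P$ be irreducible and monodromic, with $P_{m,n}\neq0$. If neither $m$ nor $n$ is an integer, then the complex
\[\cdots\to M(P_{m-1,n-1})\to M(P_{m,n})\to M(P_{m+1,n+1})\to\cdots\]
is exact, and the only nonzero proper submodule of $M(P_{m,n})$ is $L(P_{m-1,n-1})$.
\end{corollary}

\end{document}
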